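# High-energy gluonic production of $\bar bc$-quarkonium with arbitrary orbital momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high-energy limit of $gg\to H+b+\bar c$ is solved analytically at order $\alpha_s^4$ for every colour-singlet level $H=n\,{}^{2S+1}L_J$ of the $\bar bc$ system. When the meson lies between the two quarks in rapidity, the 36 diagrams reduce to a two-term expression that generates all levels. This recombination region contributes $\ln s_{gg}/s_{gg}$ to the total cross-section, as fragmentation does, with a positive coefficient for every level. The fragmentation model therefore fails even at infinite energy. The coefficients are given in closed form for all $S$- and $P$-wave states. The limiting share of fragmentation is 14% for $B_c$ and 6.5% for $B_c^*$, and $\sigma_{B_c^*}/\sigma_{B_c}$ tends to 3.03.

## Introduction

Hadronic production of $\bar bc$ mesons proceeds mainly through $gg\to H+b+\bar c$. Its simplest description is the fragmentation model,
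$$\sigma_H^{\rm frag}=\sigma_{gg\to b\bar b}\,W_b+\sigma_{gg\to c\bar c}\,W_c ,\tag{1}$$
where the probabilities $W_b$ and $W_c$ of $\bar b\to H$ and $c\to H$ are known for $L\le2$ [1,2].

The complete set of 36 diagrams also contains recombination, in which the two constituents come from different gluons. It was evaluated numerically for $S$-waves in [3–5]. Berezhnoy, Kiselev and Likhoded [6] added the $P$-waves. At the energies they studied, recombination dominates, and $\sigma_{B_c^*}/\sigma_{B_c}$ is about 3 rather than the value 1.4 given by (1). Their $P$-wave cross-sections were confirmed in [7], and $D$-waves were treated in [8]. Current predictions still integrate the same diagrams by Monte Carlo methods [9].

These calculations treat one $L$ at a time and do not determine the high-energy law. It was inferred in [4] that recombination falls faster with energy than fragmentation. The results at 1 TeV behind that inference were disputed in [5], where the cross-section was described as roughly inversely proportional to the squared $gg$ energy $s_{gg}$.

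In this paper we obtain, for every level,
$$\sigma_H\simeq\frac{C_H}{s_{gg}}\ln\frac{s_{gg}}{M^2},\qquad
C_H=\frac{\pi\alpha_s^2}{3}(W_b+W_c)+\frac{4\alpha_s^4\,|R^{(L)}(0)|^2}{81\,\rho^2M^{2L+3}}\,I_H .\tag{2}$$
Here $M=m_b+m_c$, $\rho=m_bm_c/M^2$, and $R^{(L)}$ is the $L$-th derivative of the radial wave function. The recombination coefficient $I_H$ is a positive elementary function of $m_c/m_b$. We also find the fully differential cross-section from which it arises. To our knowledge, neither has been given before for any level.

Several of the tools are known: the quark-exchange vertex of Fadin and Sherman [10], the description of spherical harmonics by null vectors [11], and the Gegenbauer expansion of propagators [12].

## 1. Calculation technique

We put $M=1$, $r_1=m_b$, $r_2=m_c$ and $\eta=r_1-r_2\ne0$, so that $\rho=r_1r_2$ and $\eta^2=1-4\rho$. A hat denotes contraction with $\gamma^\mu$. The gluon momenta are $k_1,k_2$. The free $b$ and $\bar c$ have momenta $p_1,p_2$, and the constituents $\bar b$ and $c$ have momenta $l_1=r_1P+q$ and $l_2=r_2P-q$, with $q\cdot P=0$.

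**Projection on a level.** At lowest order in the relative velocity, an $L$-wave state selects the harmonic part of the term of degree $L$ in the expansion of the amplitude $T(\mathbf q)$. Multiples of $\mathbf q^2$ drop out, so it suffices to know $T$ at complex $\mathbf q$ with $\mathbf q^2=0$. There both constituents are exactly on shell, and $v(l_1)\bar u(l_2)$ is replaced by
$$X(q)=\frac12\Big(1-\frac{\hat q}{2r_1}\Big)\Gamma(\hat P+1)\Big(1-\frac{\hat q}{2r_2}\Big),\tag{3}$$
with $\Gamma=\gamma_5$ for $S=0$ and $\Gamma=\hat\varepsilon^*$ for $S=1$.

Put $q_x+iq_y=-\tau\xi^2$, $q_x-iq_y=\tau$ and $q_z=\tau\xi$. The solid harmonics become monomials,
$$|\mathbf q|^LY_{Lm}=\sqrt{\frac{2L+1}{4\pi}}\,\frac{(2L-1)!!\;\tau^L\xi^{L+m}}{\sqrt{(L+m)!(L-m)!}} .$$
The overlap of a solid harmonic with the wave function is, up to a phase, $(2L+1)!!\,R^{(L)}(0)/(4\pi L!)$. The meson amplitude is therefore $R^{(L)}(0)\,T_{Lm}/\sqrt{4\pi}$, where
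$$T_{Lm}=\frac{\sqrt{(2L+1)(L+m)!(L-m)!}}{L!}\;[\tau^L\xi^{L+m}]\,T\tag{4}$$
and the square bracket extracts a Taylor coefficient.

**The central region.** In the frame where the meson has zero rapidity, let the gluon energies be $\lambda_1,\lambda_2\gg1$. Let $b$ follow $k_1$ and $\bar c$ follow $k_2$, with all transverse momenta fixed. We use the Feynman gauge and polarizations $\epsilon_i$ transverse to the beam.

The external spinors give a factor $\sqrt{\lambda_1\lambda_2}$. Each quark propagator is at most $O(1)$, and each three-gluon vertex is at most $O(\lambda_{\max})$. A gluon propagator carrying the large momentum of $k_1$, of $k_2$, or of both gives $1/\lambda_1$, $1/\lambda_2$ or $1/(\lambda_1\lambda_2)$. Hence the following 27 diagrams are suppressed by at least $1/\lambda_{\min}$:

- 12 with both incoming gluons on the same quark line;
- 4 with gluon 1 on the $c$ line and gluon 2 on the $b$ line;
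- 4 with one of those two attachments and the other gluon on the internal gluon;
- 2 with both on the internal gluon, in crossed order or at a four-gluon vertex;
- 5 with an $s$-channel gluon.

The remaining nine form the product of two three-diagram currents, joined by a gluon of momentum $k=l_1-Q_1=Q_2-l_2$, where $Q_i=k_i-p_i$.

Define $n_i=k_i/(k_i\cdot P)$, $x_i=n_i\cdot l_i$, $\bar\psi_1=\bar u(p_1)\hat\epsilon_1$ and $\psi_2=\hat\epsilon_2v(p_2)$. At leading order $\bar\psi_1\hat n_1=\hat n_2\psi_2=0$. In the $b$ current, the $u$-channel and three-gluon diagrams both reduce to $-n_1^\mu\bar\psi_1v/x_1$. Their colour factors $T^eT^a$ and $[T^a,T^e]$ add up to that of the $t$-channel diagram. The $c$ current is analogous. With $S_i(Q)=(\hat Q-r_i)^{-1}$ we recover the vertices of [10]:
$$j_1^\mu=\bar\psi_1\Big[S_1(-Q_1)\gamma^\mu-\frac{n_1^\mu}{x_1}\Big]v(l_1),\qquad
j_2^\mu=\bar u(l_2)\Big[\gamma^\mu S_2(Q_2)+\frac{n_2^\mu}{x_2}\Big]\psi_2 .\tag{5}$$
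Up to a phase, the colour-singlet amplitude is $g^4C_FT^aT^b\,j_1\cdot j_2/(\sqrt3\,k^2)$. All these estimates are uniform for small complex $q$, so they also hold for the coefficients (4).

**Reduction of the amplitude.** Let $M_T^2=1+P_T^2$ and $\mathbf k_T=M_T\boldsymbol\delta$. Since $n_1\cdot n_2=2/M_T^2$, $n_1\cdot k=x_1$ and $n_2\cdot k=-x_2$, we have $-k^2=M_T^2(x_1x_2+\boldsymbol\delta^2)$. The currents obey $n_i\cdot j_i=k\cdot j_i=0$, which eliminates their longitudinal components:
$$j_1\cdot j_2=-\mathbf j_{1T}\cdot\mathbf j_{2T}-\frac{2(\boldsymbol\delta\cdot\mathbf j_{1T})(\boldsymbol\delta\cdot\mathbf j_{2T})}{x_1x_2}.\tag{6}$$

The outer spinors in (6) are $\bar\chi_1=\bar\psi_1S_1(-Q_1)$ and $\chi_2=S_2(Q_2)\psi_2$. Summed over quark spin and gluon polarization, they give $\sum\chi_i\bar\chi_i=2\hat k_i/D_i$, where $D_i=r_i^2+\mathbf Q_{iT}^2$. Both are unchanged by the projector $\Pi=\hat n_2\hat n_1/(2n_1\cdot n_2)$.

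Let $t_1,t_2$ be transverse unit vectors, with $t_1$ along $\mathbf P_T$. On the two-dimensional range of $\Pi$, the matrices $e_1=\hat t_1$, $e_2=\hat t_2$ and $e_3=e_1e_2$ multiply as quaternion units. Write $\Pi X\Pi=M_TY/2$. Split $Y$ into an even part $Y_e$, spanned by $1,e_3$, and an odd part $Y_o$, spanned by $e_1,e_2$. Let $\bar Y_e$ be $Y_e$ with $e_3\to-e_3$. Then
$$-e_1Ye_1-e_2Ye_2=2\bar Y_e,\qquad \hat\delta Y_e\hat\delta=-\boldsymbol\delta^2\,\bar Y_e .$$
Substitution in (6) gives $-j_1\cdot j_2/k^2=\bar\chi_1F\chi_2/(\rho M_T)$, with
$$\boxed{F=\frac{\rho}{x_1x_2}\Big[\bar Y_e-\frac{\hat\delta\,Y_o\,\hat\delta}{x_1x_2+\boldsymbol\delta^2}\Big].}\tag{7}$$

To make (7) explicit, put $s=1/M_T$ and $c=P_T/M_T$, and choose the rest-frame axes
$$\varepsilon_x=M_T\big[t_1+\tfrac12P_T(n_1+n_2)\big],\qquad\varepsilon_y=t_2,\qquad\varepsilon_z=\tfrac12M_T(n_1-n_2).$$
Then $n_{1,2}\cdot q=cq_x\mp sq_z$, and
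$$x_1=r_1+n_1\cdot q,\qquad x_2=r_2-n_2\cdot q,\qquad\boldsymbol\delta=\boldsymbol\delta_0+(q_x,\,sq_y),\tag{8}$$
where $\boldsymbol\delta_0=(r_1\mathbf P_T-\mathbf Q_{1T})/M_T$.

The equations $(\hat P+1)X(0)=X(0)(\hat P-1)=0$ allow us to replace the left $\hat q$ in $\Pi X\Pi$ by $\hat q_\perp-(n_1\cdot q)(1+\hat P_\perp)$, and the right one by $\hat q_\perp+(n_2\cdot q)(1-\hat P_\perp)$. This yields
$$Y=\Big(1+\frac{n_1\cdot q-V_1}{2r_1}\Big)Y_0\Big(1-\frac{n_2\cdot q+V_2}{2r_2}\Big),\qquad V_{1,2}=(sq_x\pm cq_z)e_1+q_ye_2 .\tag{9}$$
For the singlet, $Y_0=se_3+ce_2$ up to a phase. For triplet spin along $x,y,z$, it equals $e_1$, $se_2-ce_3$ and $-1$, respectively.

Let $|F|^2$ be the sum of the squared moduli of the four components of $F$, and define
$$f_H=\sum_{J_z}\Big|\sum_{m,s_z}C^{JJ_z}_{s_zm}F^{s_z}_{Lm}\Big|^2 .$$
The sum over gluon and free-quark spins is $8s_{gg}|F|^2/(D_1D_2)$, to be divided by 4. The averaged colour factor is $C_F^4/64=4/81$. The flux is $2s_{gg}$, and the phase space is $dy\,d^2Q_1d^2Q_2/[8\pi(2\pi)^4s_{gg}]$, where $y$ is the meson rapidity. Thus
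$$\frac{d\sigma_H}{dy\,d^2Q_1\,d^2Q_2}=\frac{2\alpha_s^4|R^{(L)}(0)|^2}{81\pi^2\rho^2s_{gg}}\;\frac{f_H}{M_T^2D_1D_2}.\tag{10}$$
The configuration with $b$ along $k_2$ gives an equal contribution.

**Transverse integrals.** Let $\phi$ be the azimuth of $\boldsymbol\delta_0$, and introduce
$$\mu=c\cos\phi,\quad\nu=c\sin\phi,\quad\omega=\frac{\delta_0^2}{\rho+\delta_0^2},\quad\bar\omega=1-\omega .$$
Then $D_i=M_T^2d_i$ with $d_{1,2}=r_{1,2}^2\mp2r_{1,2}\delta_0\mu+\delta_0^2$, and
$$\langle f\rangle\equiv\frac1{\pi^2}\int\frac{d^2Q_1d^2Q_2}{M_T^2D_1D_2}\,f=\int_0^\infty d\delta_0^2\int_{\mu^2+\nu^2<1}\frac{d\mu\,d\nu}{\pi}\,\frac{f}{d_1d_2}.\tag{11}$$
We define $I_H=\langle f_H\rangle$.

Integration over $\nu$ replaces $\nu^{2n}$ by $(1-\mu^2)^n/(2n+1)$. It leaves the weight $(2/\pi)\sqrt{1-\mu^2}$, for which the Chebyshev polynomials $U_n(\mu)$ are orthonormal. Now use
$$\frac1{d_1d_2}=\frac{r_1/d_1+r_2/d_2}{\rho+\delta_0^2},\qquad\frac1{d_i}=\sum_n(\pm1)^nU_n(\mu)\frac{\min(r_i,\delta_0)^n}{\max(r_i,\delta_0)^{n+2}},$$
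with the upper sign for $i=1$. The range $\delta_0<r_i$ is $\omega<r_i$. The substitution $\omega\to\bar\omega$ maps the range $\delta_0>r_i$ onto the inner range of the other term. We obtain
$$\langle U_n(\mu)\varphi(\omega)\rangle=\sum_{i=1,2}\frac{(\pm1)^n}{r_i}\int_0^{r_i}\frac{d\omega}{\bar\omega}\Big[\frac{(1-r_i)\omega}{r_i\bar\omega}\Big]^{n/2}\big[\varphi(\omega)+(-1)^n\varphi(\bar\omega)\big].\tag{12}$$

In particular, the quantities $K_n=\frac12\langle U_{2n}\rangle$ are
$$K_0=-\frac{\ln r_1}{r_2}-\frac{\ln r_2}{r_1},\qquad K_1=\frac1\rho+\frac{r_1\ln r_1}{r_2^2}+\frac{r_2\ln r_2}{r_1^2},\tag{13}$$
and $\rho K_2=\frac32-(1-2\rho)K_1-\rho K_0$. With $w=\omega\bar\omega$ and $\beta=4\rho/\delta_0$, eq. (12) gives all the moments needed below.

*Table 1.*

| | $p=0$ | $p=1$ | $p=2$ |
|---|---|---|---|
| $\frac12\langle w^p\rangle$ | $K_0$ | $\frac12$ | $\frac{1+\rho}{12}$ |
| $\frac12\langle U_2w^p\rangle$ | $K_1$ | $\frac32-K_1$ | $\frac\rho4$ |
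| $\frac12\langle U_4w^p\rangle$ | $K_2$ | $\frac52-3K_2$ | $K_2-\frac56+\frac{5\rho}{12}$ |
| $\frac{\eta}{4\rho}\langle\beta\omega^2U_1\bar\omega^p\rangle$ | $K_0+K_1-4$ | $0$ | $\frac{4\rho-1}{6}$ |
| $\frac{\eta}{4\rho}\langle\beta\omega^2U_3\bar\omega^p\rangle$ | $4(K_1+K_2-2)$ | $0$ | $K_1+K_2+\frac{4\rho-7}{3}$ |

The integral $I_H$ is finite for every level. Indeed, in a complex ball in $\mathbf q$ whose radius depends only on $\rho$, one has $|x_i|>r_i/2$ and $|x_1x_2+\boldsymbol\delta^2|>(\rho+\delta_0^2)/2$. So $F$ and each of its Taylor coefficients are bounded uniformly in the transverse momenta, while $\langle1\rangle=2K_0<\infty$.

**Total cross-section.** Expression (10) is flat in $y$ over an interval of length $\ln s_{gg}+O(1)$. The two orientations together give the second term of (2).

The region where $H$ and one quark form a jet of mass $O(M)$ at $p_T\gg M$ is described by (1) [1,2]. Since $\sigma_{gg\to Q\bar Q}\simeq(\pi\alpha_s^2/3s_{gg})\ln s_{gg}$ [13], it gives the first term. A large fixed cut on the transverse momenta separates the two regions, and the integrand is positive. Hence $\liminf\,s_{gg}\sigma_H/\ln s_{gg}\ge C_H$.

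That no other region contributes a logarithm follows from the standard power counting of Regge and collinear limits [10,14]:

1. At bounded transverse momenta, a rapidity interval $\Delta y$ crossed by $n$ quark lines costs a factor $e^{-n\Delta y}$. Flavour conservation requires $n\ge1$ for both intervals, and $n\ge2$ when the meson is alone on one side. With the meson at an end, the weight is $e^{-\Delta y}/s_{gg}$, which gives no logarithm.
2. At a transverse scale $Q\gg M$, a meson that is isolated, soft or parallel to a beam must be joined to the hard process by two quark lines. This costs a power of $M/Q$, and the part of this tail that is flat in $y$ is already in $I_H$. Only single-parton fragmentation is unsuppressed. Gluon fragmentation needs an extra recoiling parton and starts at order $\alpha_s^5$.

This gives (2). The last counting is needed only to turn the lower bound into an equality.

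## 2. $S$-wave states

At $\mathbf q=0$, eq. (7) gives $|F|^2=|Y_e|^2+\omega^2|Y_o|^2$. Therefore
$$f_{B_c}=s^2+c^2\omega^2,\qquad f_{B_c^*}=1+c^2+(1+s^2)\,\omega^2 .\tag{14}$$
Averaging over $\nu$ turns $s^2$ into $\frac12-\frac16U_2$. By (12), $\omega^2$ may be replaced by $\frac12-w$ when it multiplies an even $U_n$. Table 1 then gives
$$\boxed{I_{B_c}=\frac{9K_0+K_1-6}{6},\qquad I_{B_c^*}=\frac{27K_0-K_1-6}{6}.}\tag{15}$$

The fragmentation probability is [1] $W_b=2\alpha_s^2|R(0)|^2g(r_2)/(27\pi m_c^3)$, where
$$g_{B_c}(r)=\frac{8+13r+228r^2-212r^3+53r^4}{15(1-r)^5}+\frac{r(1+8r+r^2-6r^3+2r^4)\ln r}{(1-r)^6},$$
$$g_{B_c^*}(r)=\frac{24+109r-126r^2+174r^3+89r^4}{15(1-r)^5}+\frac{r(7-4r+3r^2+10r^3+2r^4)\ln r}{(1-r)^6}.$$
Exchanging the masses gives $W_c$. Fragmentation thus amounts to adding $r_1^2g(r_2)/(2r_2)+r_2^2g(r_1)/(2r_1)$ to $I_H$.

For the masses of [6], $m_b=4.8$ GeV and $m_c=1.5$ GeV, we have $K_0=3.0257$ and $K_1=1.2691$. Then $I_{B_c}=3.750$ and $I_{B_c^*}=12.404$, while the fragmentation terms are 0.622 and 0.859. As $s_{gg}\to\infty$,
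$$\frac{\sigma^{\rm frag}_{B_c}}{\sigma_{B_c}}\to0.142,\qquad\frac{\sigma^{\rm frag}_{B_c^*}}{\sigma_{B_c^*}}\to0.065,\qquad\frac{\sigma_{B_c^*}}{\sigma_{B_c}}\to3.03 .\tag{16}$$
These limits do not depend on $\alpha_s$ or $R(0)$. The ratio near 3 observed in [5,6] thus persists at arbitrarily high energy.

The dominance of recombination depends on the mass ratio. For $r_2\to0$ its size relative to fragmentation is $\frac{45}{8}r_2\ln(1/r_2)$, a power suppression of the kind known for heavy-light mesons [15].

Eq. (2) says that the slope of $s_{gg}\sigma_H$ against $\ln s_{gg}$ tends to $C_H$. We compare it with slopes formed from Table 1 of [5], for which $m_b=5.1$ GeV, $m_c=1.5$ GeV, $\alpha_s=0.2$ and $|R(0)|^2=2.246\ {\rm GeV}^3$. The unit is $10^3$ pb GeV$^2$.

| | 40–100 GeV | 100–1000 GeV | $C_H$ | fragmentation only |
|---|---|---|---|---|
| $B_c$ | 25.3 | 30.7 | 34.7 | 5.2 |
| $B_c^*$ | 66 | 95 | 105 | 7.3 |

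The published slopes rise towards $C_H$ and reach about 90% of it in the highest interval. No parameter has been adjusted.

## 3. Production of $P$-wave states

By (8) and (9), the term of $\rho Y/(x_1x_2)$ linear in $\mathbf q$ is $Z/(2\rho)$, where
$$Z=\zeta Y_0-r_2V_1Y_0-r_1Y_0V_2,\qquad\zeta=\eta cq_x+sq_z .$$
Write the odd parts of $Z$ and $Y_0$ as $Z'e_1$ and $Y'e_1$, and treat $\iota=e_3$ as an imaginary unit. With
$$a_1=\eta(c^2-s^2)q_x+2scq_z,\quad a_2=2\eta scq_x+(s^2-c^2)q_z,\quad a_3=sq_x-\eta cq_z,$$
quaternion multiplication gives:

| spin | $Z_e$ | $Z'$ | $Y'$ |
|---|---|---|---|
| singlet | $cq_y+\iota a_2$ | $\eta sq_y+\iota a_1$ | $\iota c$ |
| $x$ | $a_3-\iota\eta q_y$ | $\zeta$ | $1$ |
| $y$ | $sq_y-\iota a_1$ | $-\eta cq_y+\iota a_2$ | $\iota s$ |
| $z$ | $-\zeta$ | $a_3+\iota q_y$ | $0$ |

Up to conjugation, (7) multiplies the odd part by $(\delta_x-\iota\delta_y)^2/(x_1x_2+\boldsymbol\delta^2)$. The relative first-order change of this factor is $G/(2\rho)$, with
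$$G=2\bar\omega\zeta+\beta\big[\bar\omega(q_x\cos\phi+sq_y\sin\phi)+\iota(q_x\sin\phi-sq_y\cos\phi)\big].$$
The linear term of $2\rho F$ is therefore represented by the pair $\big(Z_e,\ \omega(Z'+Y'G)\big)$.

Put $f_H=3N_H/(4\rho^2)$. For the singlet, $N_H$ is the sum of the squared coefficients of $q_x,q_y,q_z$ in this pair. For the triplet, let $T_{ab}$ be the coefficient of $q_b$ at spin axis $a$. Then $N_H=\frac13|\sum_aT_{aa}|^2$ for $J=0$, and $N_H=\frac12\sum_{a<b}|T_{ab}-T_{ba}|^2$ for $J=1$. The $J=2$ value follows from the sum $N_\Sigma$ over all four levels. With $u=1+\bar\omega$,
$$\begin{aligned}
N_{^1P_1}={}&1+c^2-16\rho s^2c^2+\omega^2\big\{[\eta(2c^2u-1)+\beta\bar\omega\mu]^2\\&+\beta^2\nu^2(1+s^2\bar\omega^2)+s^2(\eta+\beta\mu)^2+4s^2c^2u^2\big\},\\
3N_{^3P_0}={}&s^2+\omega^2\big\{\eta^2c^2(2\bar\omega-1)^2+2\eta\beta\mu(2\bar\omega-1)(\bar\omega+s^2)\\&+\beta^2[(1+\bar\omega s^2)^2-\mu^2(1-\bar\omega^2)(1+s^2)]\big\},\\
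\tfrac12N_{^3P_1}={}&s^2(\eta^2s^2+c^2)+\omega^2\big\{s^2u^2(\eta^2c^2+\eta\beta\mu+\tfrac14\beta^2)+\bar\omega^2s^2+(us^2-1)^2\big\},\\
\tfrac12N_\Sigma={}&(1+\eta^2)(1+\omega^2)+(\eta^2c^2+s^2)[1+\omega^2(1+2\bar\omega)^2]\\&+2\eta\beta\mu\,\omega^2\bar\omega(1+2\bar\omega)+\beta^2\omega^2[\bar\omega^2(1-\nu^2)+1-\mu^2].
\end{aligned}\tag{17}$$

To integrate (17), we use $\beta^2\omega^2=16\rho w$, average over $\nu$, and symmetrize the even Chebyshev terms under $\omega\leftrightarrow\bar\omega$. Each integral takes the form
$$\tfrac12\langle A_0+A_2U_2+A_4U_4\rangle+\eta\,\langle\beta\omega^2(B_1U_1+B_3U_3)\rangle .$$
The coefficients are listed below. Terms of $B_n$ linear in $\bar\omega$ are omitted, since they vanish by Table 1.

| | $N_{^1P_1}$ | $3N_{^3P_0}$ | $\frac12N_{^3P_1}$ | $\frac12N_\Sigma$ |
|---|---|---|---|---|
| $A_0$ | $\frac92-w+4w^2-\rho\frac{26-60w+64w^2}{3}$ | $\frac32-3w+4w^2-\rho\frac{6-180w+112w^2}{3}$ | $\frac32-w+2w^2-\rho\frac{10-30w+16w^2}{3}$ | $9-2w+8w^2-\rho(18-40w+40w^2)$ |
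| $A_2$ | $\frac{1+6w+8w^2}{6}+\rho\frac{2-6w-36w^2}{3}$ | $\frac{8w^2-6w-1}{6}-\rho\frac{2+26w+28w^2}{3}$ | $-\frac{1+2w+4w^2}{6}+\rho\frac{4-10w+4w^2}{3}$ | $-2\rho(1+2w)^2$ |
| $A_4$ | $\rho\frac{8-18w-20w^2}{15}$ | $\rho\frac{18w+4w^2}{15}$ | $\rho\frac{4w^2-2}{15}$ | $0$ |
| $B_1$ | $\frac{1+4\bar\omega^2}{3}$ | $\frac{6\bar\omega^2-1}{3}$ | $\frac{1+\bar\omega^2}{6}$ | $2\bar\omega^2$ |
| $B_3$ | $\frac{2\bar\omega^2-1}{6}$ | $\frac16$ | $-\frac{1+\bar\omega^2}{12}$ | $0$ |

Applying Table 1 and eliminating $K_2$, we find $I_H=3\langle N_H\rangle/(4\rho^2)$ with
$$\boxed{\begin{aligned}
\langle N_{^1P_1}\rangle&=\big(\tfrac92-\tfrac{44}{5}\rho\big)K_0-\big(\tfrac{23}{10}-\tfrac{28}{5}\rho\big)K_1+\tfrac{53}{15},\\
\langle N_{^3P_0}\rangle&=\big(\tfrac12-\tfrac89\rho\big)K_0+\big(\tfrac12+\tfrac83\rho\big)K_1-\tfrac{11}{9}+\tfrac{16}{3}\rho,\\
\langle N_{^3P_1}\rangle&=\big(3-\tfrac{34}{15}\rho\big)K_0+\big(\tfrac{17}{5}+\tfrac65\rho\big)K_1-\tfrac{94}{15},\\
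\langle N_{^3P_2}\rangle&=\big(10-\tfrac{1082}{45}\rho\big)K_0-\big(\tfrac85-\tfrac{38}{15}\rho\big)K_1+\tfrac{148}{45}+\tfrac83\rho .
\end{aligned}}\tag{18}$$

Heavy-quark spin symmetry provides a check. For $r_2\to0$ only $K_0$ grows, and the yields are in the ratio $\frac92:\frac12:3:10$. The symmetry requires the two $J=1$ yields to add up to three times the $J=0$ yield plus $\frac53$ of the $J=2$ yield. Both sides equal $\frac{15}2$.

A second check uses the cross-sections in Table I of [7], which confirm those of [6]. The parameters are $m_b=5.0$ GeV, $m_c=1.7$ GeV, $\alpha_s=0.2$ and $|R'(0)|^2=0.201\ {\rm GeV}^5$. The unit is again $10^3$ pb GeV$^2$.

| | $^1P_1$ | $^3P_0$ | $^3P_1$ | $^3P_2$ | sum |
|---|---|---|---|---|---|
| slope from [7], 100–200 GeV | 2.46 | 0.61 | 1.67 | 4.57 | 9.3 |
| recombination term of $C_H$ | 2.79 | 0.55 | 1.61 | 4.99 | 9.9 |

The summed probability $W_b=5.34\cdot10^{-5}$ quoted in [6] adds 0.87. Neglecting $W_c$, the limiting summed slope is 10.8, of which fragmentation supplies 8%. The slopes from [7] in the intervals 60–80, 80–100 and 100–200 GeV are 7.3, 8.3 and 9.3.

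## 4. States with arbitrary orbital momentum

Eqs. (4) and (7)–(10) give the differential cross-section for any level. We now establish three properties of its integral.

**$I_H$ is elementary.** The function $f_H$ does not depend on the choice of rest-frame axes. Take them to be $P-n_1$ and $t+(\mathbf t\cdot\mathbf P_T)n_1$, with $t$ running over two fixed transverse unit vectors. Then $x_i$, $\boldsymbol\delta$ and $Y$ are polynomials in $\mathbf q$, $s$, $\mathbf c=\mathbf P_T/M_T$ and $\boldsymbol\delta_0$.

Moreover, $f_H$ is invariant under transverse rotations and under $M_T\to-M_T$, so it is even in $s$. Apart from terms odd in $\nu$, which integrate to zero, it is a polynomial in $c^2$, $\delta_0\mu$, $\delta_0^2$ and $(\rho+\delta_0^2)^{-1}$. Only finitely many $U_n$ occur, and each integrand in (12) is rational in $\omega$ with its only pole at $\omega=1$. Hence $I_H$ is a linear combination of $1$, $\ln r_1$ and $\ln r_2$ with coefficients rational in the mass ratio.

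**$I_H$ is positive.** Since $f_H$ is continuous and non-negative, it suffices to show that it is non-zero at $P_T=0$. There $V_1=V_2=V$, and $V^2=q_z^2$ on the null cone. Put $h_L=\sum_{j=0}^Lr_1^{-j}r_2^{\,j-L}$. Expanding (9), the term of degree $L\ge1$ in $\rho Y_e/(x_1x_2)$ is
$$\tfrac12(r_1^{-L}+r_2^{-L})\,q_z^L\,e_3$$
for the singlet, and
$$h_L\big[\tfrac12\,\mathbf q\cdot\boldsymbol\varepsilon-\varepsilon_zq_z\big]q_z^{L-1}+\tfrac12(r_2^{-L}-r_1^{-L})\,(\mathbf q\times\boldsymbol\varepsilon)_z\,q_z^{L-1}e_3$$
for the triplet with spin vector $\boldsymbol\varepsilon$.

In the normalization (4), $q_z^L$ has squared norm $2L+1$, and $q_xq_z^{L-1}$ has squared norm $(2L+1)(L+1)/(2L)$. The term with the vector product is pure $J=L$, and $(\mathbf q\cdot\boldsymbol\varepsilon)q_z^{L-1}$ is pure $J=L-1$. The term $\varepsilon_zq_z^L$ equals $L/(2L+1)$ times the latter plus a $J=L+1$ part of squared norm $L+1$. The odd part of $F$ can only add to $f_H$, so at $P_T=0$
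$$\begin{aligned}
f_{^1L_L}&\ge\tfrac14(2L+1)(r_1^{-L}+r_2^{-L})^2,&f_{^3L_{L+1}}&\ge(L+1)h_L^2,\\
f_{^3L_L}&\ge\frac{(2L+1)(L+1)}{4L}(r_2^{-L}-r_1^{-L})^2,\quad&f_{^3L_{L-1}}&\ge\frac{h_L^2}{4L}.
\end{aligned}\tag{19}$$
All four bounds are positive. Together with (14), this proves $I_H>0$ for every level.

**The limit $m_c\ll m_b$.** Scale $\mathbf q$ with $r_2$ and let $r_2\to0$ at fixed $L\ge1$. Then $\rho Y/(x_1x_2)\to Y_0\Omega$, and the term of degree $L$ in $\Omega$ is
$$\Omega_L=\frac{(n_2\cdot q-V_2)(n_2\cdot q)^{L-1}}{2r_2^L},\qquad\|\Omega_L\|^2=\frac{(2L+1)^2}{4L\,r_2^{2L}} .$$
The four $Y_0$ form an orthonormal basis, so the even and odd parts each contribute $2\|\Omega_L\|^2$ to the spin sum. In (12), only $n=0$ produces $\ln(1/r_2)$, with coefficient $\varphi(0)+\varphi(1)$. The even part is present at both ends and the odd part only at $\omega=1$. Therefore
$$\sum_{S,J}I_H=\frac{3(2L+1)^2}{2L\,r_2^{2L}}\Big[\ln\frac1{r_2}+O(1)\Big].\tag{20}$$
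For $L=1$ this agrees with (18).

## Conclusion

At order $\alpha_s^4$, fragmentation and recombination have the same high-energy behaviour. The logarithm of the first comes from transverse momentum, and that of the second from rapidity. The central amplitude (7) covers every colour-singlet level, and its integral is positive and elementary for all $L$, $S$ and $J$. Hence the fragmentation model does not give the limiting total cross-section of any level. For $S$- and $P$-waves, the dominance of recombination found numerically in [6] survives at infinite energy, with the exact coefficients (15) and (18).

The results hold at lowest order in $\alpha_s$ and in the relative velocity. Higher orders, which allow gluon exchange across a large rapidity interval, will change the asymptotic law. We have not computed the term of order $1/s_{gg}$ without a logarithm, so the inclusive hadronic rate, which is dominated by moderate $s_{gg}$, still needs numerical integration. Eq. (10), folded with the gluon densities, applies directly to events in which the $b$ and $\bar c$ are far from the meson in rapidity and on opposite sides of it. It also gives an exact test for event generators at any $L$.
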